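\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Eigenvalue asymptotics for the Bochner Laplacian]{A short proof of the semiclassical eigenvalue asymptotics for the Bochner Laplacian with discrete wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

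\begin{abstract}
Kordyukov found asymptotic expansions of the low-lying eigenvalues of the Bochner Laplacian on high powers of a line bundle with symplectic curvature, in the case of discrete wells. We give a short self-contained proof of his theorem. It rests on an integration by parts, a single solvability statement for the rescaled operator, and Rellich's compactness theorem. Agmon estimates, Bergman kernel asymptotics, the Toeplitz calculus on the manifold and Birkhoff normal forms are not needed.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Throughout the paper, $(X,g)$ is a closed Riemannian manifold of dimension $2n$, and $L\to X$ is a Hermitian line bundle with a Hermitian connection of curvature $R^L$. We write $\nabla$ for the induced connection on $L^p=L^{\otimes p}$, and
\[
\lambda_1(\Delta^{L^p})\leq \lambda_2(\Delta^{L^p})\leq\ldots
\]
for the eigenvalues, repeated according to multiplicity, of the Bochner Laplacian $\Delta^{L^p}=\nabla^*\nabla$. The problem is to describe $\lambda_j(\Delta^{L^p})$ for fixed $j$ as $p\to\infty$.

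Suppose that the form $\omega=\frac{i}{2\pi}R^L$ is symplectic. Define $J_0$ by $\omega(u,v)=g(J_0u,v)$, and set
\[
J=J_0(-J_0^2)^{-1/2},\qquad \tau=\pi\operatorname{Tr}(-J_0^2)^{1/2},\qquad \tau_0=\min_X\tau .
\]
Since $J_0$ is invertible, the almost complex structure $J$ and the positive function $\tau$ are smooth. The wells are the points of $W=\tau^{-1}(\tau_0)$.

\begin{ass}\label{a:wells}
The Hessian of $\tau$ is positive definite at every point of $W$.
\end{ass}

In particular, $W$ is finite. For $x\in W$, put $Q_x(Z)=\frac12\operatorname{Hess}\tau(x)(Z,Z)$, $Z\in T_xX$, and let
\begin{equation}\label{e:L}
\cL_x=-\sum_{a=1}^{2n}\Big(\partial_{e_a}+\frac12R^L_x(Z,e_a)\Big)^2-\tau(x),
\end{equation}
where $(e_a)$ is an orthonormal basis of $T_xX$. We denote by $\cN_x$ the kernel of $\cL_x$ in $L^2(T_xX)$, by $\cP_x$ the orthogonal projection onto $\cN_x$, and by $\cL_x^{-1}$ the inverse of $\cL_x$ on $\cN_x^\perp$, extended by zero on $\cN_x$.

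The model operator involves one more constant. After the standard rescaling at $x$ by $t=p^{-1/2}$ (see Section~\ref{s:rescaling}), the operator $p^{-1}\Delta^{L^p}-\tau$ has a formal expansion $\cL_x+t\cO_1+t^2\cO_2+\ldots$. Set
\begin{equation}\label{e:F}
F_{1,2}=\cP_x(\cO_2-\cO_1\cL_x^{-1}\cO_1)\cP_x,\qquad J_{1,2}(x)=\frac{F_{1,2}(0,0)}{\cP_x(0,0)},
\end{equation}
where the second formula refers to Schwartz kernels. This is the constant used in \cite{K}. The notation comes from \cite[Theorem~1.18]{MM08}, where $F_{1,2}$ appears as the leading coefficient of a generalized Bergman kernel; that interpretation plays no role in our argument. The model operators are
\[
\cD_x=\cP_x\big(Q_x+J_{1,2}(x)\big):\cN_x\to\cN_x,\qquad \cD=\bigoplus_{x\in W}\cD_x .
\]
We will see that $\cD$ is essentially self-adjoint on the Schwartz functions in $\bigoplus\cN_x$, and that its spectrum consists of eigenvalues $\mu_1\leq\mu_2\leq\ldots\to+\infty$, again repeated according to multiplicity.

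\begin{thm}[Kordyukov \cite{K}]\label{t:main}
Under Assumption~\ref{a:wells}, for every $j\geq1$,
\begin{equation}\label{e:first}
\lambda_j(\Delta^{L^p})=p\tau_0+\mu_j+O(p^{-1/2}),\qquad p\to\infty .
\end{equation}
When the eigenvalue $\mu_j$ of $\cD$ is simple, there are real numbers $a_{k,j}$ such that
\begin{equation}\label{e:full}
\lambda_j(\Delta^{L^p})\sim p\tau_0+\mu_j+\sum_{k=1}^\infty a_{k,j}p^{-k/2},\qquad p\to\infty .
\end{equation}
\end{thm}

For surfaces, results of this kind go back to \cite{HM01,HK11}; see also \cite{HK15,RV15}. In higher dimensions we know of two approaches. Morin \cite{Morin,Morin-review} uses a Birkhoff normal form. It also describes higher eigenvalues, but it requires non-resonance conditions on the eigenvalues of $J_0$ at the wells. The proof in \cite{K} needs no such condition. There the upper bound comes from approximate eigensections. The lower bound combines Agmon estimates, the spectral gap of $\Delta^{L^p}-p\tau$ \cite{GU,MM02}, off-diagonal estimates of the generalized Bergman kernel \cite{KMM}, the associated Toeplitz calculus \cite{ILMM,K-bergman}, and the eigenvalue asymptotics for Toeplitz operators with wells \cite{K-toeplitz} (see \cite{Deleporte} for the K\"ahler case).

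The lower bound is delicate because the coefficients of the $\cO_r$ grow polynomially, so the expansion cannot be applied to an eigensection without good control of its decay. We apply the expansion to Schwartz test functions only. All we then need from the eigensections is compactness in $L^2$ after rescaling, and this follows from the energy inequality. The proof has three ingredients.
\begin{enumerate}
\item An integration by parts gives $\Delta^{L^p}=A^*A+p\tau+V$, with $V$ independent of $p$. This yields the compactness. It also yields $\cP_x\cO_1\cP_x=0$ and $F_{1,2}=J_{1,2}(x)\cP_x$, with no need to compute $\cO_1$ or $\cO_2$.
\item The equation $(\Delta^{L^p}-p\tau_0-\mu)\phi=f$ can be solved up to $O(p^{-1/2})$ for every rescaled Schwartz function $f$ orthogonal to $\ker(\cD-\mu)$. Iterating this statement gives approximate eigensections to all orders.
\item By duality, the same statement forces every limit of rescaled eigensections to be an eigenvector of $\cD$.
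\end{enumerate}
Beyond these, we use only textbook facts: the min-max principle, Rellich's theorem, and the diagonalization of harmonic oscillators.

Several of the ideas are borrowed. The rescaling is that of Ma and Marinescu \cite{MM08}, after Bismut and Lebeau \cite{BL}, and the first terms of the approximate eigensections are those of \cite{K}. The identity in (1) is a Bochner--Kodaira formula with the torsion absorbed into the first order operator, in the spirit of \cite{Demailly}; the inequality it implies is in \cite{MM02}. Passing to the limit against corrected test functions is Tartar's method from homogenization \cite{MT}. In that field, compactness arguments leading to an effective harmonic oscillator appear in \cite{AP}.

\begin{rem}
The fact that $F_{1,2}$ is a multiple of $\cP_x$ is taken in \cite{K} from the Toeplitz calculus of \cite{ILMM,K-bergman}. Our direct proof also produces the closed formula \eqref{e:J12} for $J_{1,2}$. A formula of a different shape is obtained in \cite{K-density} by a longer computation.
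\end{rem}

Section~\ref{s:upper} contains steps (1) and (2), and the upper bound. In Section~\ref{s:lower} we carry out step (3) and finish the proof of Theorem~\ref{t:main}.

\section{Upper bounds}\label{s:upper}

\subsection{Approximate solutions: main result}
From now on,
\[
t=p^{-1/2},\qquad H_p=\Delta^{L^p}-p\tau_0,\qquad \epsilon_j(p)=\lambda_j(\Delta^{L^p})-p\tau_0 .
\]
Scalar products are linear in the first argument.

Choose $\delta>0$ such that $2\delta$ is less than the injectivity radius and the balls $B(x,2\delta)$, $x\in W$, are disjoint. On each ball we use normal coordinates $Z\in T_xX$, and we trivialize $L$ by parallel transport of a unit vector of $L_x$ along the rays. Let $\kappa(Z)\,dZ$ be the Riemannian volume. The map
\[
(S_tf)(Z)=t^{-n}\kappa(Z)^{-1/2}f(Z/t)
\]
is unitary from $L^2(\{|Z|<2\delta/t\})$ onto $L^2(B(x,2\delta),L^p)$.

We treat all the wells at once. Let $\cH=\bigoplus_{x\in W}L^2(T_xX)$, and let $\cS\subset\cH$ be the sum of the Schwartz spaces. The operators $S_t,\cL,\cP,Q,\cO_r$ act on each summand separately, and $\cN=\bigoplus\cN_x$. Fix a smooth function $\chi:X\to[0,1]$ that equals $1$ near $W$ and is supported in the union of the balls $B(x,\delta)$. Define
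\[
U_t:\cH\to L^2(X,L^p),\qquad U_tf=\chi S_tf .
\]
Then
\begin{equation}\label{e:U}
\|U_t\|\leq1,\qquad U_tU_t^*=\chi^2,\qquad \lim_{t\to0}(U_tf,U_tf')=(f,f')\quad(f,f'\in\cH).
\end{equation}
For $\mu\in\RR$, let $E_\mu=\ker(\cD-\mu)\subset\cN$. This is a finite-dimensional subspace of $\cS$, possibly zero (see Section~\ref{s:model}). We write $\cS[t]$ for the space of polynomials in $t$ with coefficients in $\cS$.

\begin{thm}\label{t:approx}
Let $\mu\in\RR$.
\begin{enumerate}
\item[(i)] For every $v\in E_\mu$, there is $\phi\in\cS[t]$ with $\phi(0)=v$ and
\[
\|(H_p-\mu)U_t\phi(t)\|=O(t).
\]
\item[(ii)] For every $f\in\cS$ orthogonal to $E_\mu$, there is $\phi\in\cS[t]$ with
\[
\|(H_p-\mu)U_t\phi(t)-U_tf\|=O(t).
\]
\item[(iii)] If $E_\mu$ is spanned by a unit vector $v$, there are numbers $m_0=\mu$, $m_1,m_2,\ldots$ with the following property. For every $k\geq1$, there is $\phi\in\cS[t]$ with $\phi(0)=v$ and
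\[
\Big\|\Big(H_p-\sum_{r<k}m_rt^r\Big)U_t\phi(t)\Big\|=O(t^k).
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{c:upper}
For every $j$, we have $\limsup_{p\to\infty}\epsilon_j(p)\leq\mu_j$.
\end{cor}

\begin{proof}
Apply (i) to orthonormal eigenvectors of $\cD$ with eigenvalues $\mu_1,\ldots,\mu_j$. By \eqref{e:U}, the resulting sections $\psi_1,\ldots,\psi_j$ satisfy $(\psi_i,\psi_l)\to\delta_{il}$ and $(H_p\psi_i,\psi_l)\to\mu_i\delta_{il}$. Now use the min-max principle.
\end{proof}

We prove Theorem~\ref{t:approx} in Section~\ref{s:construction}, after three preparatory steps.

\subsection{A Bochner--Kodaira formula}
Extend $g$ bilinearly to $TX\otimes\CC$, and let $T^{(1,0)}X$ and $T^{(0,1)}X$ be the eigenbundles of $J$ for $i$ and $-i$. Both are isotropic for $g$ and invariant under $\cJ=-2\pi iJ_0$. On $T^{(1,0)}X$, the operator $\cJ$ is positive and has trace $\tau$. Let $w_1,\ldots,w_n$ be a local frame of $T^{(1,0)}X$ that is orthonormal, meaning that $g(w_j,\bar w_k)=\delta_{jk}$. Since $R^L(u,v)=g(\cJ u,v)$, we have
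\begin{equation}\label{e:curv}
\sum_jR^L(w_j,\bar w_j)=\tau,\qquad R^L(\bar w_j,\bar w_k)=0 .
\end{equation}

\begin{lem}\label{l:BK}
There are a smooth real function $V$ and a smooth vector field $\xi$ of type $(0,1)$ on $X$, both independent of $p$, such that, in any local orthonormal frame,
\begin{equation}\label{e:BK}
\Delta^{L^p}-p\tau=\sum_{j=1}^nA_j^*A_j+V,\qquad A_j=\sqrt2\Big(\nabla_{\bar w_j}+\frac12g(\bar\xi,\bar w_j)\Big).
\end{equation}
Consequently,
\begin{equation}\label{e:energy}
(H_pu,u)\geq\int_X\big(p(\tau-\tau_0)+V\big)|u|^2\,dv_X,\qquad u\in C^\infty(X,L^p).
\end{equation}
\end{lem}

\begin{proof}
We have $\Delta^{L^p}=\Delta'+\Delta''$, where $\Delta'=\sum\nabla_{w_j}^*\nabla_{w_j}$ and $\Delta''=\sum\nabla_{\bar w_j}^*\nabla_{\bar w_j}$ do not depend on the frame. For any complex vector field $Y$, the formal adjoint of $\nabla_Y$ is $-\nabla_{\bar Y}-\Div\bar Y$. Together with \eqref{e:curv}, this gives
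\[
\Delta'-\Delta''=p\tau+\nabla_\Theta,\qquad
\Theta=\sum_j\big([w_j,\bar w_j]+(\Div w_j)\bar w_j-(\Div\bar w_j)w_j\big).
\]
The first equality shows that $\Theta$ is globally defined. The second shows that it is independent of $p$ and that $\bar\Theta=-\Theta$. Thus $\Theta=\xi-\bar\xi$ with $\xi$ of type $(0,1)$, and
\[
\Delta^{L^p}-p\tau=2\Delta''+\nabla_\xi+\nabla_\xi^*+\Div\bar\xi .
\]
Completing the square, we obtain \eqref{e:BK} with $V=\Div\bar\xi-\frac12|\xi|^2$. This function is real because the other terms of \eqref{e:BK} are symmetric. Finally, the $A_j$ are the components of a globally defined operator $A$ with values in $L^p$-valued $(0,1)$-forms, so $\sum A_j^*A_j=A^*A\geq0$.
\end{proof}

\subsection{Rescaling}\label{s:rescaling}
Fix $x\in W$. In our trivialization, $\nabla=d+p\Gamma$ with $\Gamma_Z=\frac12R^L_x(Z,\cdot)+O(|Z|^2)$. Hence, for a complex vector field $Y=\sum Y^a\partial_a$,
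\begin{equation}\label{e:nabla}
tS_t^{-1}\nabla_YS_t=\sum_aY^a(tZ)\partial_a+t^{-1}\Gamma(Y)(tZ)-\frac t2(Y\log\kappa)(tZ).
\end{equation}
Taylor's formula expands the right-hand side as a power series in $t$ whose terms are differential operators with polynomial coefficients. The constant term is $\partial_{Y(x)}+\frac12R^L_x(Z,Y(x))$. On $\{|Z|\leq\delta/t\}$, the coefficients of the remainder of order $k$, and all their derivatives in $Z$, are $O(t^k(1+|Z|)^{M})$ for some $M=M(k)$. Sums, products and formal adjoints of operators with such expansions have expansions of the same kind, computed term by term.

Choose the frame $(w_j)$ on $B(x,2\delta)$ so that $\cJ w_j=a_jw_j$ at the point $x$, with $a_j>0$. Let $z_j$ be the complex linear coordinates on $T_xX$ for which $w_j(x)=\sqrt2\,\partial_{z_j}$. The constant terms of \eqref{e:nabla} for $Y=\bar w_j$ and $Y=w_j$ are then $c_j/\sqrt2$ and $-c_j^*/\sqrt2$, where
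\begin{equation}\label{e:c}
c_j=2\partial_{\bar z_j}+\frac12a_jz_j,\qquad [c_j,c_k]=0,\qquad [c_j,c_k^*]=2a_j\delta_{jk}.
\end{equation}
We can therefore write
\begin{align*}
tS_t^{-1}A_jS_t&\sim c_j+tA_j'+t^2A_j''+\ldots,\\
t^2S_t^{-1}(\Delta^{L^p}-p\tau)S_t&\sim\cL+t\cO_1+t^2\cO_2+\ldots.
\end{align*}
The second line is the definition of the $\cO_r$; its constant term is \eqref{e:L}. By \eqref{e:BK},
\begin{equation}\label{e:O}
\begin{gathered}
\cL=\sum_jc_j^*c_j,\qquad \cO_1=\sum_j\big(c_j^*A_j'+(A_j')^*c_j\big),\\
\cO_2=V(x)+\sum_j\big(c_j^*A_j''+(A_j')^*A_j'+(A_j'')^*c_j\big).
\end{gathered}
\end{equation}
Since $\tau(tZ)-\tau_0\sim t^2Q(Z)+\ldots$, the expansion of $S_t^{-1}H_pS_t$ is a formal Laurent series
\begin{equation}\label{e:K}
K_t=t^{-2}\cL+t^{-1}\cO_1+(\cO_2+Q)+\ldots.
\end{equation}
For $\phi\in\cS[t]$, let $[K_t\phi]_{<k}$ be the finite sum of the terms of degree less than $k$ in the formal series $K_t\phi$. Then
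\begin{equation}\label{e:transfer}
\big\|H_pU_t\phi(t)-U_t[K_t\phi]_{<k}\big\|=O(t^k).
\end{equation}
Indeed, the Taylor remainders have polynomial growth and act on Schwartz functions. The commutator $[H_p,\chi]$ contributes $O(t^\infty)$, because in the rescaled variable it is supported where $|Z|\geq\mathrm{const}/t$.

\subsection{The model operator}\label{s:model}
We keep $x\in W$ fixed and omit it from the notation. The first lemma is standard.

\begin{lem}\label{l:hermite}
There is an orthonormal basis $(\psi_{\alpha\beta})_{\alpha,\beta\in\mathbb Z_{\geq0}^n}$ of $L^2(T_xX)$ such that the Schwartz functions are exactly the functions with rapidly decreasing coefficients in this basis, and
\[
\cL\psi_{\alpha\beta}=2\Big(\sum_ja_j\alpha_j\Big)\psi_{\alpha\beta},\qquad
\cP Q\psi_{0\beta}=\Big(\gamma_0+2\sum_j\gamma_j\beta_j\Big)\psi_{0\beta}
\]
with $\gamma_0\in\RR$ and $\gamma_1,\ldots,\gamma_n>0$. In particular, $\cP$ and $\cL^{-1}$ preserve $\cS$.
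\end{lem}

\begin{proof}
We use three classical facts. A linear symplectic change of variables in Weyl symbols is implemented by a unitary operator that is an automorphism of the Schwartz space \cite[Theorem~18.5.9]{H}. Such a change brings any positive definite quadratic form on $T^*\RR^n$ to the form $\sum\gamma_j(y_j^2+\eta_j^2)$ with $\gamma_j>0$ \cite[Theorem~21.5.3]{H}. A function is Schwartz if and only if its Hermite coefficients decrease rapidly \cite[Theorem~V.13]{RS}.

The operators $\tilde c_j=2\partial_{z_j}+\frac12a_j\bar z_j$ satisfy the commutation relations in \eqref{e:c} and commute with all $c_k$ and $c_k^*$. By the first fact, we may identify $L^2(T_xX)$ with $L^2(\RR^n_q\times\RR^n_y)$ in such a way that $c_j=\sqrt{a_j}(q_j+\partial_{q_j})$ and $\tilde c_j=\sqrt{a_j}(y_j+\partial_{y_j})$. Then
\[
\cL=\sum_ja_j(q_j^2-\partial_{q_j}^2-1),\qquad \cN=e^{-|q|^2/2}\otimes L^2(\RR^n_y).
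\]
Since $z_j=(c_j+\tilde c_j^*)/a_j$, the symbol of $Z$ is $Z'+Z''$, where $Z'$ is a linear function on $T^*\RR^n_q$ and $Z''$ is an invertible linear function on $T^*\RR^n_y$. The terms of $Q(Z'+Z'')$ that are linear in $Z'$ have zero mean in the state $e^{-|q|^2/2}$. So $\cP Q$ acts on $\cN$ as a real constant plus the Weyl quantization of the positive definite form $Q(Z'')$. Diagonalize this form by the second fact, and take the Hermite basis.
\end{proof}

For the next lemma, put $T_{jk}^l=g([\bar w_j,\bar w_k],\bar w_l)(x)$. This is the coefficient of $w_l$ in $[\bar w_j,\bar w_k]$ at $x$.

\begin{lem}\label{l:scalar}
On $\cS$ we have $\cP\cO_1\cP=0$ and $F_{1,2}=J_{1,2}(x)\cP$. Moreover,
\begin{equation}\label{e:J12}
J_{1,2}(x)=V(x)+\sum_{j,k,l=1}^n\frac{a_ja_l\,|T_{jk}^l+T_{lk}^j|^2}{(a_j+a_k+a_l)^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $v\in\cN\cap\cS$, so that $c_jv=0$ for all $j$. By \eqref{e:O}, $\cO_1v=\sum c_j^*A_j'v$, which is orthogonal to $\cN$. This proves the first claim.

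Set $v'=-\cL^{-1}\cO_1v$ and $h_j=A_j'v+c_jv'$. Then
\begin{equation}\label{e:div}
\sum_jc_j^*h_j=\cO_1v+\cL v'=0 .
\end{equation}
Using \eqref{e:O} and then \eqref{e:div}, we get
\begin{equation}\label{e:Fvv}
\begin{aligned}
(F_{1,2}v,v)&=(\cO_2v+\cO_1v',v)=V(x)\|v\|^2+\sum_j(h_j,A_j'v)\\
&=V(x)\|v\|^2+\sum_j\|h_j\|^2 .
\end{aligned}
\end{equation}

It remains to find the $h_j$. By \eqref{e:curv}, the commutator $[A_j,A_k]$ equals $2\nabla_{[\bar w_j,\bar w_k]}$ plus a function independent of $p$. Rescale this identity, multiply it by $t^2$, and apply the coefficient of $t$ to $v$. Since $c_lv=0$ and $[c_j,c_k]=0$, the result is
\[
c_jh_k-c_kh_j=c_jA_k'v-c_kA_j'v=-\sqrt2\sum_lT_{jk}^lc_l^*v .
\]
Apply $c_j^*$ and sum over $j$. By \eqref{e:c} and \eqref{e:div}, $\sum_jc_j^*c_kh_j=-2a_kh_k$, so
\[
(\cL+2a_k)h_k=-\sqrt2\sum_{j,l}T_{jk}^lc_j^*c_l^*v .
\]
As $\cL\geq0$ and $\cL c_j^*c_l^*v=2(a_j+a_l)c_j^*c_l^*v$, it follows that
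\[
h_k=-\sum_{j,l}\frac{T_{jk}^l+T_{lk}^j}{2\sqrt2\,(a_j+a_k+a_l)}\,c_j^*c_l^*v .
\]
For any symmetric matrix $(s_{jl})$, the relations \eqref{e:c} give
\[
\Big\|\sum_{j,l}s_{jl}c_j^*c_l^*v\Big\|^2=8\sum_{j,l}a_ja_l|s_{jl}|^2\,\|v\|^2 .
\]
So \eqref{e:Fvv} equals $\|v\|^2$ times the right-hand side of \eqref{e:J12}. By polarization, $F_{1,2}$ is this constant times $\cP$, and by \eqref{e:F} the constant is $J_{1,2}(x)$.
\end{proof}

We now return to the direct sum over $W$. By the two lemmas, $\cD$ has an orthonormal eigenbasis in $\cN\cap\cS$, with real eigenvalues tending to $+\infty$. It is therefore essentially self-adjoint on $\cN\cap\cS$, and each $E_\mu$ is a finite-dimensional subspace of $\cS$. Dividing coefficients in this basis, we also see that
\begin{equation}\label{e:range}
(\cD-\mu)(\cN\cap\cS)=\cN\cap\cS\cap E_\mu^\perp .
\end{equation}

\subsection{Construction of approximate solutions}\label{s:construction}

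\begin{proof}[Proof of Theorem~\ref{t:approx}]
By \eqref{e:transfer}, it suffices to solve the corresponding equations for the formal series $K_t$. We write $F\equiv G\pmod{t^k}$ if the Laurent series $F-G$ has no terms of degree less than $k$.

Suppose that $f\in\cS$ and $v\in\cN\cap\cS$ satisfy $(\cD-\mu)v=\cP f$. Put
\[
v'=-\cL^{-1}\cO_1v,\qquad h=f-\cO_1v'-(\cO_2+Q-\mu)v .
\]
By Lemma~\ref{l:scalar}, $\cP\cO_1v=0$ and $\cP h=\cP f-(\cD-\mu)v=0$. Hence $\cL v'=-\cO_1v$ and $\cL\cL^{-1}h=h$. In view of \eqref{e:K}, the polynomial $\phi=v+tv'+t^2\cL^{-1}h\in\cS[t]$ satisfies
\begin{equation}\label{e:solve}
(K_t-\mu)\phi\equiv f\pmod t .
\end{equation}
Taking $f=0$ gives (i). If $f\perp E_\mu$, then $\cP f\perp E_\mu$, and a suitable $v$ exists by \eqref{e:range}. This gives (ii).

For (iii), we show by induction on $k$ that $(K_t-m(t))\phi\equiv0\pmod{t^k}$ with $m(t)=\sum_{r<k}m_rt^r$ and $\phi(0)=v$. The case $k=1$ was just proved. Given such $m$ and $\phi$ for some $k\geq1$, let $f\in\cS$ be the coefficient of $t^k$ in $(K_t-m(t))\phi$, and set $m_k=(f,v)$. Then $f-m_kv\perp E_\mu$. So \eqref{e:solve} provides $\psi\in\cS[t]$ with $(K_t-\mu)\psi\equiv f-m_kv\pmod t$, and
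\[
\big(K_t-m(t)-m_kt^k\big)(\phi-t^k\psi)\equiv t^k\big(f-m_kv-(f-m_kv)\big)=0\pmod{t^{k+1}} .
\]
The new polynomial $\phi-t^k\psi$ still takes the value $v$ at $t=0$.
\end{proof}

\section{Lower bounds}\label{s:lower}

We first identify the limits of rescaled eigensections, and then deduce both parts of Theorem~\ref{t:main}.

\subsection{Compactness of eigensections}

\begin{prop}\label{p:compact}
Let $p$ run through a sequence tending to infinity. Suppose that $H_pu_p=\epsilon_pu_p$, $\|u_p\|=1$ and $\epsilon_p\to\mu\in\RR$. Then there is a unit vector $v\in E_\mu$ such that $\|u_p-U_tv\|\to0$ along a subsequence.
\end{prop}

\begin{proof}
Let $\rho$ be the distance to $W$. By Assumption~\ref{a:wells} and the compactness of $X$, we have $\rho^2\leq C(\tau-\tau_0)$. So \eqref{e:energy} and the eigenvalue equation give
\begin{equation}\label{e:apriori}
\|\rho u_p\|=O(t),\qquad \|t\nabla u_p\|^2=\tau_0+t^2\epsilon_p=O(1).
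\end{equation}
Put $f_p=U_t^*u_p=S_t^{-1}(\chi u_p)$. The first estimate shows that $(1+|Z|)f_p$ is bounded in $\cH$. By \eqref{e:nabla},
\[
\partial_af_p=tS_t^{-1}\nabla_{\partial_a}(\chi u_p)+O(1+|Z|)f_p,
\]
so the second estimate shows that $\partial_af_p$ is bounded as well. By Rellich's theorem on balls and the bound on $|Z|f_p$ outside them, a subsequence of $f_p$ converges in $\cH$ to some $v$. Since $0\leq1-\chi^2\leq C\rho$, we obtain from \eqref{e:U} and \eqref{e:apriori}
\[
\|u_p-U_tv\|\leq\|(1-\chi^2)u_p\|+\|f_p-v\|\to0 .
\]
In particular, $\|v\|=1$.

Now let $f\in\cS$ be orthogonal to $E_\mu$, and take $\phi$ from Theorem~\ref{t:approx}(ii). Then
\begin{align*}
(f,v)=\lim\,(U_tf,u_p)&=\lim\big((H_p-\mu)U_t\phi(t),u_p\big)\\
&=\lim\,(\epsilon_p-\mu)\big(U_t\phi(t),u_p\big)=0 .
\end{align*}
Such $f$ are dense in $E_\mu^\perp$, because $E_\mu$ is a finite-dimensional subspace of $\cS$. Hence $v\in E_\mu$.
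\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $j$. For \eqref{e:first}, put $k=1$ and $m(t)=\mu_j$. For \eqref{e:full}, take any $k\geq1$ and put $m(t)=\sum_{r<k}m_rt^r$, with the $m_r$ given by Theorem~\ref{t:approx}(iii) for $\mu=\mu_j$. In both cases we have to prove that
\begin{equation}\label{e:goal}
\epsilon_j(p)=m(t)+O(t^k).
\end{equation}
If this fails, then $t^{-k}|\epsilon_j(p)-m(t)|\to\infty$ along some sequence of $p$. We restrict $p$ to that sequence.

Let $u_{1,p},\ldots,u_{j,p}$ be orthonormal eigensections of $H_p$ with eigenvalues $\epsilon_1(p),\ldots,\epsilon_j(p)$. These eigenvalues are bounded, by \eqref{e:energy} and Corollary~\ref{c:upper}. By Proposition~\ref{p:compact}, after passing to a subsequence we have
\[
\epsilon_i(p)\to\nu_i,\qquad \|u_{i,p}-U_tv_i\|\to0,\qquad v_i\in E_{\nu_i}\qquad(1\leq i\leq j).
\]
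The $v_i$ are orthonormal by \eqref{e:U}, and $\nu_1\leq\ldots\leq\nu_j$. Thus $\cD$ has at least $j$ eigenvalues not exceeding $\nu_j$, that is, $\nu_j\geq\mu_j$. By Corollary~\ref{c:upper}, $\nu_j=\mu_j$.

So $v_j$ is a unit vector in $E_{\mu_j}$, and there is $\phi\in\cS[t]$ with
\[
\phi(0)=v_j,\qquad \|(H_p-m(t))U_t\phi(t)\|=O(t^k).
\]
In the first case this is Theorem~\ref{t:approx}(i). In the second it is Theorem~\ref{t:approx}(iii), since $v_j$ is a scalar multiple of the vector $v$ used there. Taking the scalar product with $u_{j,p}$, we find
\[
\big(\epsilon_j(p)-m(t)\big)\big(U_t\phi(t),u_{j,p}\big)=O(t^k).
\]
The second factor tends to $\|v_j\|^2=1$, which contradicts the choice of the sequence. This proves \eqref{e:goal}. In the second case, $a_{r,j}=m_r$, and these numbers are real because $\epsilon_j(p)$ is real.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} G. Allaire, A. Piatnitski, Uniform spectral asymptotics for singularly perturbed locally periodic operators, \emph{Comm. Partial Differential Equations} \textbf{27} (2002), 705--725.

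\bibitem{BL} J.-M. Bismut, G. Lebeau, Complex immersions and Quillen metrics, \emph{Publ. Math. IH\'ES} \textbf{74} (1991).

\bibitem{Deleporte} A. Deleporte, Low-energy spectrum of Toeplitz operators: the case of wells, arXiv:1609.05680.

\bibitem{Demailly} J.-P. Demailly, Sur l'identit\'e de Bochner--Kodaira--Nakano en g\'eom\'etrie hermitienne, Lecture Notes in Math. \textbf{1198}, Springer, 1986, 88--97.

\bibitem{GU} V. Guillemin, A. Uribe, The Laplace operator on the $n$th tensor power of a line bundle: eigenvalues which are uniformly bounded in $n$, \emph{Asymptotic Anal.} \textbf{1} (1988), 105--113.

\bibitem{HK11} B. Helffer, Yu. A. Kordyukov, Semiclassical spectral asymptotics for a two-dimensional magnetic Schr\"odinger operator: the case of discrete wells, arXiv:1001.1400.

\bibitem{HK15} B. Helffer, Yu. A. Kordyukov, Accurate semiclassical spectral asymptotics for a two-dimensional magnetic Schr\"odinger operator, arXiv:1312.5488.

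\bibitem{HM01} B. Helffer, A. Morame, Magnetic bottles in connection with superconductivity, \emph{J. Funct. Anal.} \textbf{185} (2001), 604--680.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{ILMM} L. Ioos, W. Lu, X. Ma, G. Marinescu, Berezin--Toeplitz quantization for eigenstates of the Bochner Laplacian on symplectic manifolds, \emph{J. Geom. Anal.} \textbf{30} (2020), 2615--2646.

\bibitem{K-bergman} Yu. A. Kordyukov, On asymptotic expansions of generalized Bergman kernels on symplectic manifolds, arXiv:1703.04107.

\bibitem{K-toeplitz} Yu. A. Kordyukov, Semiclassical spectral analysis of Toeplitz operators on symplectic manifolds: the case of discrete wells, arXiv:1809.06799.

\bibitem{K} Yu. A. Kordyukov, Semiclassical eigenvalue asymptotics for the Bochner Laplacian of a positive line bundle on a symplectic manifold, arXiv:1908.01756.

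\bibitem{K-density} Yu. A. Kordyukov, The spectral density function of the renormalized Bochner Laplacian on a symplectic manifold, arXiv:1912.07407.

\bibitem{KMM} Yu. A. Kordyukov, X. Ma, G. Marinescu, Generalized Bergman kernels on symplectic manifolds of bounded geometry, arXiv:1806.06401.

\bibitem{MM02} X. Ma, G. Marinescu, The spin$^c$ Dirac operator on high tensor powers of a line bundle, \emph{Math. Z.} \textbf{240} (2002), 651--664.

\bibitem{MM08} X. Ma, G. Marinescu, Generalized Bergman kernels on symplectic manifolds, \emph{Adv. Math.} \textbf{217} (2008), 1756--1815.

\bibitem{Morin} L. Morin, A semiclassical Birkhoff normal form for symplectic magnetic wells, \emph{J. Spectr. Theory} \textbf{12} (2022), 459--496.

\bibitem{Morin-review} L. Morin, Review on spectral asymptotics for the semiclassical Bochner Laplacian of a line bundle, \emph{Confluentes Math.} \textbf{14} (2022), 65--79.

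\bibitem{MT} F. Murat, L. Tartar, $H$-convergence, in: \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 21--43.

\bibitem{RV15} N. Raymond, S. V\~u Ng\d{o}c, Geometry and spectrum in 2D magnetic wells, \emph{Ann. Inst. Fourier} \textbf{65} (2015), 137--169.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press, 1980.

\end{thebibliography}

\end{document}
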